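\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\begin{center}
{\huge \bf Invariant Super-Lorentz Charges: Existence, Uniqueness and Closure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Rotation and boost charges that commute with supertranslations and with the boundary graviton are known. We solve the
corresponding problem for super-Lorentz charges, labeled by arbitrary smooth vector fields on the celestial sphere, on the
Hilbert space of gravitons and soft modes. First we construct the charges as self-adjoint operators and prove that they are
the only Lorentz-covariant ones that are additive over gravitons. Their commutators contain the helicity flux. Next we ask
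whether some redefinition, possibly nonlinear and nonlocal, removes this term. It can be removed on a sum of Fock sectors
if and only if the sum contains neither one-graviton states nor two-graviton states of opposite helicities. In particular,
the invariant angular momentum is part of no closed super-Lorentz algebra on the full Hilbert space. Finally we show that
additional vacua can restore closure only if they carry unbounded spin, and that two marked points on the sphere suffice.
\end{abstract}

\section{Introduction}

More than fifty years separate the discovery of the BMS group~\cite{bms} from its extension by arbitrary smooth vector
fields on the sphere, the {\em super-Lorentz} transformations~\cite{cl,cfr}. Lorentz charges free of supertranslation
ambiguities are more recent still. This paper determines how far their construction extends to the larger algebra.

Near future null infinity the metric is
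\begin{equation}
ds^2=-du^2-2\,du\,dr+(r^2h_{AB}+rC_{AB})\,d\Theta^Ad\Theta^B+\dots ,
\end{equation}
with $h_{AB}$ the unit round metric and $D_A$ its covariant derivative. The radiative variable is the news
$N_{AB}=\partial_uC_{AB}$. The limit of the shear at $u\to-\infty$ is parametrized by the boundary graviton $C(\Theta)$,
a real function with harmonics $l\geq2$~\cite{he}. A supertranslation with $l\geq 2$ sends $N_{AB}(u)$ to $N_{AB}(u+f)$
and $C$ to $C+f$. Its charge is the sum of a soft part $\pi[f]$, conjugate to $C$, and the energy flux:
\begin{equation}
Q[f]=\pi[f]+T[f],\qquad T[f]=\frac{1}{32\pi G}\int du\,d^2\Theta\sqrt h\,f\,:\!N_{AB}N^{AB}\!:\;.
\end{equation}
A smooth vector field $Y$ on the sphere acts on null infinity and on supertranslations by
\begin{equation}
\xi_Y=Y^A\partial_A+\frac u2\,(D\cdot Y)\,\partial_u,\qquad \delta_Yf=Y\cdot Df-\frac12(D\cdot Y)f .
\end{equation}
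Lorentz transformations correspond to conformal $Y$. We call an operator {\em invariant} if it commutes with $C$ and with
all the $Q[f]$ with $l\geq2$.

Javadinezhad, Kol and Porrati~\cite{jkp18} found an automorphism that acts as a Lorentz transformation on the dressed news
and fixes the soft variables. Porrati~\cite{p20} realized it for rotations by an invariant operator, and named invariant
Lorentz and super-Lorentz charges as the general goal. Boosts were obtained in~\cite{jkp22} and, at spatial infinity,
in~\cite{fht}. Related classical formulas are given in~\cite{cos,cwwy,jp}. For non-conformal $Y$, supertranslation-invariant
classical surface charges have been proposed in~\cite{cn,cr}.

There is a known difficulty with the algebra. Using a linear, local ansatz for the action of vector fields on operators with
spin, Schwarz~\cite{schwarz} found that the Jacobi identity requires an extra spin generator. Liu and Long~\cite{ll,ll26}
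found the same term in the commutator of quadratic flux operators and identified it as the helicity flux. In geometry, the
obstructions to lifting vector fields smoothly to a bundle are well understood~\cite{lec,jan}, and the link between spin and
infinite-dimensional representations of an isotropy group appears in~\cite{gs}. These works do not decide our question,
because an invariant charge may be any operator built from the dressed news, linear or not, local or not. In that
generality the answer turns out to depend on the state.

Section~\ref{s2} constructs invariant charges for every $Y$, by combining the dressing of~\cite{bp,p20} with the flux
operators of~\cite{ll}. The main new results come after that. Section~\ref{s3} finds the most general charge and proves
uniqueness (Theorem~\ref{unique}). Section~\ref{s4} lists exactly the sectors on which the charges can close
(Theorem~\ref{closure}). Section~\ref{s5} shows what closure requires of the vacuum (Theorem~\ref{vacuum}).

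\section{Dressing super-Lorentz}\label{s2}

A graviton has momentum $p=\omega(1,\vec x(\Theta))$ with $|\vec x|=1$. Its wave function is a complex symmetric traceless
tensor $\psi_{AB}(\omega,\Theta)$, square integrable with the measure $\omega\,d\omega\,d^2\Theta\sqrt h$. The helicity is
$\lambda=-2i*$, where $(*\psi)_{AB}=\epsilon_A{}^C\psi_{CB}$, and has eigenvalues $\pm2$. The Fock space is
$\F=\bigoplus\F_{n_+,n_-}$, where $n_\pm$ counts gravitons of helicity $\pm2$. On it
\begin{equation}
N_{AB}=\sqrt{8G}\;\partial_u\int_0^\infty d\omega\left(a_{AB}\,e^{-i\omega u}+\mbox{h.c.}\right),
\label{modes}
\end{equation}
and $T[f]$ multiplies an $n$-graviton wave function by $\sum_i\omega_if(\Theta_i)$.

The soft variables act on $L^2(\mu)$. For definiteness, let $\mu$ make the real harmonics $C_{lm}$, $l\geq 2$, independent
centered Gaussians of variance $e^{-l}$. Then $C$ is almost surely smooth. The exponentials of the $C_{lm}$ and of their
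conjugates $\pi_{lm}$ act irreducibly, since this is a Schr\"odinger representation of the oscillator Fock space. On
$L^2(\mu)\otimes\F$ the dressing operator~\cite{bp} is the unitary
\begin{equation}
U=e^{-iT[C]},\qquad U\pi[f]U^{-1}=Q[f],\qquad UCU^{-1}=C,\qquad UN_{AB}(u)U^{-1}=N_{AB}(u-C).
\end{equation}
By irreducibility, the closed operators that commute with the exponentials of $C_{lm}$ and $Q_{lm}$ are exactly those of the
form $U(1\otimes L)U^{-1}$. Since $U$ commutes with $T[f]$, the search for invariant charges
$\tilde Q_Y=U(1\otimes L_Y)U^{-1}$ reduces to a search for operators $L_Y$ on $\F$.

We must now say what qualifies as a charge. Let $S$ be a set of pairs $(n_+,n_-)$ and $\F_S$ the sum of the corresponding
sectors. Let $M_n$ be the space of $n$ null momenta with distinct directions. Choose open sets $O_n\subset M_n$ of full
measure, invariant under permutations and Lorentz transformations. In particular $O_1$ is the whole light cone. The domain
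$\Dom\subset\F_S$ consists of finite sums of smooth wave functions with compact support in the $O_n$. We do not assume that
the charges preserve $\Dom$, so commutators of symmetric operators are always read as
\begin{equation}
\langle\psi,[A,B]\chi\rangle\equiv\langle A\psi,B\chi\rangle-\langle B\psi,A\chi\rangle,\qquad\psi,\chi\in\Dom .
\label{weak}
\end{equation}
A {\em family of charges} on $\F_S$ is a linear map from smooth real vector fields $Y$ to symmetric operators
$L_Y:\Dom\to\F_S$ such that
\begin{itemize}
\item[(a)] $Y\mapsto L_Y\psi$ is continuous in the $C^\infty$ topology for each $\psi\in\Dom$;
\item[(b)] $[L_Y,T[f]]=-iT[\delta_Yf]$ for all smooth $f$;
\item[(c)] for conformal $Y$, $L_Y$ is the usual Lorentz generator on $\F_S$.
\end{itemize}
Condition (c) says that we are extending the known invariant Lorentz charges. Condition (b) replaces the requirement
$[L_Y,N_{AB}]=i\Lie_{\xi_Y}N_{AB}$ of~\cite{jkp18,p20}, which cannot hold for non-conformal $Y$ because its right side is
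not traceless. It asks only that the charge move the energy flux as $\xi_Y$ does, and leaves the action on phases and
polarizations free.

We call the family {\em closed} if
\begin{equation}
[L_X,L_Y]=-iL_{[X,Y]}
\label{close}
\end{equation}
for all $X,Y$, and {\em covariant} if~\eqref{close} holds whenever $X$ is conformal. We call it {\em additive} if each
$L_Y$ is the second quantization of a one-graviton operator.

To write down one family, lift $Y$ to the light cone:
\begin{equation}
\tilde Y=Y^A\partial_A-\tfrac12(D\cdot Y)\,\omega\partial_\omega .
\end{equation}
The lift preserves the measure and the Lie bracket, and $\tilde Y(\omega f)=\omega\,\delta_Yf$. Define
\begin{equation}
K_Y=Y^AD_A-\tfrac12(D\cdot Y)\,\omega\partial_\omega+\tfrac i2\,\kappa_Y\lambda,\qquad
\kappa_Y=\epsilon^{AB}D_AY_B,\qquad L^0_Y=-i\sum_{j}K_Y^{(j)},
\label{L0}
\end{equation}
where the sum runs over gravitons. Let $H[g]$ be the helicity flux, which multiplies a wave function by
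$\sum_jg(\Theta_j)\lambda_j$. Let $\sigma_Y$ be the symmetric traceless part of $D_AY_B$, and set
$b(X,Y)=\epsilon^{AB}(\sigma_X)_A{}^C(\sigma_Y)_{CB}$.

\begin{theorem}\label{exist}
The $L^0_Y$ form an additive, covariant family on $\F$, and are essentially self-adjoint when $O_n=M_n$. The corresponding
self-adjoint invariant charges are
\begin{equation}
\tilde Q_Y=UL_Y^0U^{-1}=L^0_Y+T[\delta_YC].
\label{dressed}
\end{equation}
They act on the dressed news as $i$ times the traceless part of $\Lie_{\xi_Y}$, and they obey
\begin{equation}
[\tilde Q_X,\tilde Q_Y]=-i\tilde Q_{[X,Y]}+iH[b(X,Y)],\qquad[\tilde Q_Y,H[g]]=-iH[Y\cdot Dg].
\label{algebra}
\end{equation}
The Lie algebra that they generate contains $H[g]$ for every smooth $g$.
\end{theorem}

\begin{proof}
The operator $K_Y$ generates the flow of the complete, measure-preserving field $\tilde Y$, accompanied by a rotation of the
polarization. This unitary flow preserves $\Dom$ when $O_n=M_n$, so $\Dom$ is a core~\cite[Theorem VIII.11]{rs}.
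Property (a) is clear. Property (b) and eq.~\eqref{dressed} follow from $\tilde Y(\omega f)=\omega\,\delta_Yf$.
Inserting~\eqref{L0} in~\eqref{modes} and integrating by parts in $\omega$ gives
\begin{equation}
[L^0_Y,N]=i\left(Y^AD_A+\kappa_Y*+\,D\cdot Y+\tfrac u2(D\cdot Y)\partial_u\right)N .
\end{equation}
The right side differs from $i\Lie_{\xi_Y}N_{AB}$ only by the pure trace $i(\sigma_Y)_{CD}N^{CD}h_{AB}$. This term vanishes
for conformal $Y$, which proves (c).

For the commutator we follow~\cite{ll26}. On each tensor index the angular part of $K_Y$ acts as $k_Y=\Lie_Y-s_Y$, with
$s_Y=\frac12(\Lie_Yh)h^{-1}$. Differentiating $h^{-1}$ gives $\Lie_Xs_Y-\Lie_Ys_X=s_{[X,Y]}+2[s_X,s_Y]$, so
\begin{equation}
[k_X,k_Y]-k_{[X,Y]}=-[s_X,s_Y]=-b(X,Y)\,\epsilon .
\end{equation}
The $\omega\partial_\omega$ terms close because the lift preserves brackets. Summing over the two indices, we get
$[K_X,K_Y]=K_{[X,Y]}-ib(X,Y)\lambda$. Since $\lambda$ commutes with $K_Y$ and $H[g]$ commutes with $U$, we
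obtain~\eqref{algebra}. Covariance follows because $b(X,Y)=0$ for conformal $X$.

Finally, let $X_\alpha$ be the gradients of five orthonormal $l=2$ harmonics. By rotational symmetry
$c=\sum_\alpha(\sigma_{X_\alpha})_{AB}(\sigma_{X_\alpha})^{AB}$ is a positive constant. The sphere has no transverse
traceless tensors, so every smooth symmetric traceless tensor is some $\sigma_Y$. Choosing
$\sigma_{Y_\alpha}=-(g/c)*\sigma_{X_\alpha}$ gives $\sum_\alpha b(X_\alpha,Y_\alpha)=g$.
\end{proof}

For conformal $Y$, eq.~\eqref{dressed} is the dressed charge of~\cite{jkp22}, up to an overall sign convention. For other
$Y$ we have made a choice, and the term $H[b]$ in~\eqref{algebra}, which we call the anomaly, could be an artifact of it.
The rest of the paper examines all other choices.

\section{Cornering the charges}\label{s3}

Condition (b) is more restrictive than it looks, because the energy flux measures the number of gravitons and all their
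momenta.

\begin{lemma}\label{form}
Every family has the form $L_Y=L_Y^0+A_Y$, where $A_Y$ preserves the number of gravitons and multiplies an $n$-graviton wave
function by a Hermitian matrix $A_Y(p_1,\dots,p_n)$ acting on the helicities. On each compact subset of $O_n$ the $L^2$
norm of this matrix is bounded by a constant times some $C^k$ norm of $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the disjoint union of the $O_n$ modulo permutations, and write $p$ for a point of $\mathcal X$. Wave
functions are sections of a vector bundle over $\mathcal X$ with finite-dimensional fibers. The $T[f]$ are continuous
functions on $\mathcal X$. They separate points, because the measure $\sum_i\omega_i\delta_{\Theta_i}$ determines the
configuration.

The symmetric operator $A=L_Y-L_Y^0$ commutes with each $T[f]$ in the sense of~\eqref{weak}. Since $T[f]$ preserves $\Dom$,
induction gives $\langle A\psi,W\chi\rangle=\langle W\psi,A\chi\rangle$ for every real polynomial $W$ in the $T[f]$. So the
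function
\begin{equation}
(A\psi)(p)^\dagger\chi(p)-\psi(p)^\dagger(A\chi)(p),
\label{point}
\end{equation}
which is integrable and compactly supported on $\mathcal X$, is orthogonal to all such polynomials. By the
Stone--Weierstrass theorem it vanishes almost everywhere.

Now let $\chi$ run over sections $\chi_\alpha\in\Dom$ that form an orthonormal frame on a small open set. The vanishing
of~\eqref{point} says that on this set $A$ is multiplication by the matrix
$A_{\alpha\beta}=(A\chi_\alpha)^\dagger\chi_\beta$. Taking $\psi=\chi_\beta$ shows that the matrix is Hermitian. The bound
is condition (a) applied to the $\chi_\alpha$.
\end{proof}

We also need to know how boosts act on vector harmonics. The vector fields of degree $l$ are $Df+*Df'$, with $f,f'$ scalar
harmonics of degree $l$ and $(*Y)_A=\epsilon_A{}^BY_B$. Those of degree one are the conformal fields. The boost
$Z=D\zeta$, with $\zeta=x^3$, obeys $D_AZ_B=-\zeta h_{AB}$. Hence
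\begin{equation}
[Z,Df]=D(Z\cdot Df)+2\zeta Df,\qquad [Z,*Y]=*[Z,Y].
\end{equation}
Write $(\zeta f)_{l\pm1}$ for the two harmonic components of $\zeta f$. The identity
$2Z\cdot Df=(D^2+2+l(l+1))(\zeta f)$ gives $Z\cdot Df=-l(\zeta f)_{l+1}+(l+1)(\zeta f)_{l-1}$, and therefore
\begin{equation}
D\cdot[Z,Df]=(l-1)(l+2)\big[l\,(\zeta f)_{l+1}-(l+1)(\zeta f)_{l-1}\big],\qquad
\kappa_{[Z,Df]}=2\epsilon^{AB}D_A\zeta\,D_Bf .
\label{boost}
\end{equation}
The last expression is a multiple of the azimuthal derivative of $f$. It has degree $l$ and is nonzero unless $f$ is
axisymmetric.

\begin{lemma}\label{irred}
Suppose that a linear space of vector fields is stable under brackets with conformal fields and contains one non-conformal
finite sum of harmonics. Then it contains all fields of every degree $l\geq2$.
\end{lemma}

\begin{proof}
Polynomials in the rotation Casimir project a finite sum on each degree. So the space contains a nonzero field of some
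degree $l\geq2$, and hence a rotation multiplet $\{(\alpha+\beta*)Df\}$, with fixed real $(\alpha,\beta)\neq(0,0)$ and $f$
ranging over degree $l$. By the second equation in~\eqref{boost} it also contains $\{*(\alpha+\beta*)Df\}$, and so all
fields of degree $l$. By the first equation it contains nonzero fields of degrees $l\pm1$. Now iterate.
\end{proof}

\begin{theorem}\label{unique}
Every covariant family on $\F$ coincides with $L^0_Y$ on one-graviton states. In particular, \eqref{dressed} is the only
additive, covariant family of invariant super-Lorentz charges.
\end{theorem}

\begin{proof}
On one-graviton states $A_Y$ is a $2\times2$ matrix, which vanishes for conformal $Y$. Subtracting the covariance relation
of $L^0$ from that of $L$ gives, as an equation between distributions,
\begin{equation}
[K_X,A_Y]=A_{[X,Y]}\qquad\mbox{for conformal }X .
\label{cov}
\end{equation}
Taking $X$ to be a rotation shows that $A_Y$ has angular momentum $l$ when $Y$ has degree $l$.

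Let $Y=Df$, with $f$ of degree two and not axisymmetric. The off-diagonal entries of $A_Y$ change the helicity by four
units. They have spin weight $\pm4$, so they have no $l=2$ harmonics and must vanish. The diagonal entries are scalar
$l=2$ harmonics with $\omega$-dependent coefficients, so they are even under $\vec x\to-\vec x$. It follows that
$[K_Z,A_Y]=(Z\cdot D+\zeta\omega\partial_\omega)A_Y$ is odd and has no $l=2$ part.

By~\eqref{cov}, $A_{Y'}=0$, where $Y'$ is the degree-two part of $[Z,Df]$. By~\eqref{boost}, $Y'\neq0$. The kernel of
$Y\mapsto A_Y$ is stable under conformal fields, again by~\eqref{cov}. Lemma~\ref{irred} shows that it contains all finite
sums of harmonics, and continuity gives $A_Y=0$ for all $Y$.
\end{proof}

\section{Curing the anomaly}\label{s4}

We now drop additivity and allow the most general family.

\begin{theorem}\label{closure}
A closed family of charges exists on $\F_S$, for some choice of the sets $O_n$, if and only if $S$ contains none of the
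pairs $(1,0)$, $(0,1)$, $(1,1)$. When this condition holds, the charges can be chosen to have self-adjoint extensions that
generate a unitary representation of $\mathrm{Diff}(S^2)$. No closed family exists on the full Fock space.
\end{theorem}

\begin{proof}[Proof of necessity]
The argument is an infinitesimal version of Mackey's reduction to the isotropy group. Assume that the family is closed, and
work on a small open subset of $\mathcal X$ with an orthonormal frame. By Lemma~\ref{form}, $iL_Y=\tilde Y+a_Y(p)$. Here
$\tilde Y$ is summed over the gravitons, and $a_Y$ is an anti-Hermitian, locally square-integrable matrix. Insert this
in~\eqref{close}, read as in~\eqref{weak}. Since $\tilde Y$ preserves the measure, we get the equation between distributions
\begin{equation}
\tilde Xa_Y-\tilde Ya_X+[a_X,a_Y]=a_{[X,Y]} .
\label{flat}
\end{equation}

Next let $X(p)$ and $Y(p)$ be vector fields on the sphere that depend smoothly on the parameter $p$, and whose lifts vanish
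at the point $p$ itself. Expand them in vector harmonics $Y_\alpha$, and define
$\rho(X)(p)=\sum_\alpha X^\alpha(p)\,a_{Y_\alpha}(p)$. Write~\eqref{flat} for the pair $(Y_\alpha,Y_\beta)$, multiply by
$X^\alpha(p)Y^\beta(p)$, and sum. The coefficients and their $p$-derivatives decay faster than any power of the degree,
while the local $L^2$ norms of the $a_{Y_\alpha}$ grow at most polynomially, by Lemma~\ref{form}. So all the sums converge
as distributions. The derivative terms drop out, because the differential operators $\sum_\alpha X^\alpha(p)\tilde Y_\alpha$
and $\sum_\beta Y^\beta(p)\tilde Y_\beta$ vanish identically. What remains is the pointwise relation
\begin{equation}
[\rho(X),\rho(Y)]=\rho([X,Y])\qquad\mbox{for almost every }p,
\label{iso}
\end{equation}
where the bracket on the right is taken at fixed $p$.

We apply this to two quadrupoles and one rotation:
\begin{equation}
X_1=\tfrac12D\big((x^1)^2-(x^2)^2\big),\qquad X_2=D(x^1x^2),\qquad R=x^1\partial_2-x^2\partial_1 .
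\end{equation}
These are the radial projections on the sphere of the linear vector fields $(x^1,-x^2,0)$, $(x^2,x^1,0)$ and
$(-x^2,x^1,0)$ on $\mathbb R^3$. They therefore obey the same $sl(2,\mathbb R)$ relations,
\begin{equation}
[X_1,X_2]=2R,\qquad[R,X_1]=-2X_2,\qquad[R,X_2]=2X_1 .
\label{sl2}
\end{equation}
All three vanish at both poles and have zero divergence there.

For one graviton, transport the triple by a rotation that takes the north pole to $\Theta$. For two gravitons, transport it
by a M\"obius map that takes the north and south poles to $\Theta_1$ and $\Theta_2$. Locally these maps can be chosen
smoothly in $p$. The transported fields vanish at the gravitons' directions and have zero divergence there, so their lifts
vanish at $p$ and~\eqref{iso} applies. Call their images under $\rho$ $e_1$, $e_2$ and $r$. Then
\begin{equation}
2\,\tr r^2=\tr\big(r[e_1,e_2]\big)=\tr\big([r,e_1]e_2\big)=-2\,\tr e_2^2 .
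\label{trace}
\end{equation}
Both $r$ and $e_2$ are anti-Hermitian, so both traces of squares are non-positive. Hence $r=0$.

On the other hand, the transported $R$ is conformal, so (c) and~\eqref{L0} determine $r$. We have $\kappa_R=2$ at the north
pole and $\kappa_R=-2$ at the south pole, and the value of $\kappa$ at a zero of a vector field is unchanged by M\"obius
maps. Thus
\begin{equation}
r=i\lambda\quad\mbox{(one graviton)},\qquad r=i(\lambda_1-\lambda_2)\quad\mbox{(two gravitons)}.
\end{equation}
This contradicts $r=0$ if $S$ contains $(1,0)$, $(0,1)$ or $(1,1)$.
\end{proof}

\begin{proof}[Proof of sufficiency]
In the remaining sectors each graviton can use the others to define a polarization frame. This is similar to the familiar
removal of little-group phases from amplitudes. Let $z_i$ be positively oriented stereographic coordinates and
$z_{ij}=z_i-z_j$. For $n\geq3$ set
\begin{equation}
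\theta_i=\sum_{\substack{j<k\\ j,k\neq i}}\left(\frac1{z_{ij}}-\frac1{z_{ik}}\right)^2dz_i^2 .
\label{theta}
\end{equation}
Each term is the square of the differential of $\log(z_{ij}/z_{ik})$ in the variable $z_i$, so it is invariant under
simultaneous M\"obius transformations of all the points. The sum is symmetric in the points other than $z_i$. It is not
identically zero, since it has a double pole at $z_j=z_i$ with coefficient $n-2$. The set $O_n$ on which no $\theta_i$
vanishes is therefore open, invariant and of full measure.

On $O_n$ the tensors $\varepsilon_i^+=\theta_i/|\theta_i|$ and $\varepsilon_i^-=\overline{\varepsilon_i^+}$, normalized with
$h_{AB}$, are unit polarizations of helicity $\pm2$ for graviton $i$. For conformal $Y$ the angular part of $K_Y$ is
$\Lie_Y-D\cdot Y$. The simultaneous Lie derivative annihilates $\theta_i$ and multiplies $|\theta_i|$ by
$-D\cdot Y(\Theta_i)$. So $L^0_Y$ annihilates every product of these polarizations. Expand
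\begin{equation}
\psi=\sum_{s_1,\dots,s_n=\pm}\phi_{s_1\dots s_n}(p_1,\dots,p_n)\;\varepsilon_1^{s_1}\otimes\dots\otimes\varepsilon_n^{s_n}.
\label{frame}
\end{equation}
In the sector $(2,0)$ use instead the single polarization obtained by normalizing $dz_1^2\,dz_2^2/z_{12}^4$, and in $(0,2)$
use its conjugate. These too are symmetric and M\"obius invariant.

The map $\psi\mapsto\phi$ is unitary and respects Bose symmetry. It identifies $\F_S$ with a sum of Fock sectors of two
species of {\em scalar} particles, and it intertwines the Lorentz generators and the $T[f]$. Define
\begin{equation}
L_Y\phi=-i\sum_j\tilde Y^{(j)}\phi,
\label{closed}
\end{equation}
and $L_Y=0$ on the vacuum. These operators preserve $\Dom$ and obey (a), (b), (c) and~\eqref{close}. They are restrictions
of the generators of the unitary action of $\mathrm{Diff}(S^2)$ on the functions $\phi$, obtained by lifting diffeomorphisms
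to measure-preserving maps of the light cone.
\end{proof}

The proof gives more than the statement.
\begin{itemize}
\item For one graviton it uses only the three rotations and the five gradients of $l=2$ harmonics, which span
$sl(3,\mathbb R)$. All sums are then finite and condition (a) is not needed. By Lemma~\ref{irred}, any Lie algebra of vector
fields containing the Lorentz algebra and one non-conformal finite sum of harmonics contains these eight fields. So not even
one such super-Lorentz multipole can be added to the invariant Lorentz charges on $\F$ without an anomaly.
\item The anomaly cannot be traded for a central term or for an energy flux $T[g]$. On one-graviton states such terms add
multiples of the unit matrix to~\eqref{iso}. The traceless parts of $e_1$, $e_2$ and $r$ still obey~\eqref{trace}, and
$r=i\lambda$ is traceless when both helicities are present.
\item The closed charges~\eqref{closed} are covariant but not additive: the way they act on one graviton depends on the
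directions of all the others, however soft. So additivity cannot be dropped from the uniqueness statement in
Theorem~\ref{unique}.
\end{itemize}

\section{Spinning vacua and open questions}\label{s5}

One escape remains. We could let the non-conformal charges act on the soft variables, or we could add new zero-energy degrees
of freedom. Classically the second option is known to work: the super-Lorentz algebra closes on a phase space in which the
metric of the sphere is dynamical~\cite{cp}. We now show what any such escape must cost.

Let $\V$ be a separable Hilbert space of vacua, on which rotations act unitarily with generators $S_Y$. The full Hilbert
space is $\V\otimes\F$, and $T[f]$ acts on the second factor. Let $\V_0\subset\V$ be a dense subspace invariant under
rotations.

\begin{theorem}\label{vacuum}
Suppose that symmetric operators $L_Y$ on $\V_0\otimes\Dom$, linear in $Y\in sl(3,\mathbb R)$, obey {\rm (b)}
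and~\eqref{close}, and that $L_Y=S_Y+L_Y^0$ for rotations. Then $\V$ contains states of arbitrarily large spin.

Conversely, for $\V=L^2(S^2\times S^2)$ with its natural Lorentz generators $S_Y$, there are operators $L_Y$ for all smooth
$Y$ that obey {\rm (a)}, {\rm (b)} and~\eqref{close}, and equal $S_Y+L^0_Y$ for conformal $Y$.
\end{theorem}

\begin{proof}
Suppose that $\V$ has a largest spin $j_0$. Each vector then generates a finite-dimensional representation, so we may shrink
$\V_0$ to a dense invariant subspace of countable dimension. This lets us discard a single null set of momenta for all
vectors at once.

The proof that~\eqref{point} vanishes is unchanged, with the product taken in $\V$ as well. So on one-graviton states
$iL_Y=\tilde Y+a_Y(p)$, where $a_Y(p)v$ is a locally square-integrable function with values in $\V\otimes\mathbb C^2$ for
each $v\in\V_0\otimes\mathbb C^2$. Equation~\eqref{flat} holds between such vectors, with
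$\langle v,a_Xa_Yw\rangle$ read as $-\langle a_Xv,a_Yw\rangle$. So does~\eqref{iso} for the rotated
triple~\eqref{sl2}, which involves only finite sums. Put $J=-ir$ and $E_\pm=-ie_1\pm e_2$. For almost every $p$ we then
have, between vectors of $\V_0\otimes\mathbb C^2$,
\begin{equation}
J=\lambda+\vec x\cdot\vec S,\qquad E_+^\dagger=E_-,\qquad[J,E_+]=2E_+,\qquad[E_+,E_-]=-4J .
\end{equation}
The operator $J$ is bounded and its largest eigenvalue is $j_0+2$. Its spectral projections are polynomials in $J$, so there
is a unit eigenvector $v\in\V_0\otimes\mathbb C^2$ with this eigenvalue. The first commutator gives $(J-j_0-4)E_+v=0$, and
hence $E_+v=0$. The second then gives
\begin{equation}
\|E_-v\|^2=-4(j_0+2)<0,
\end{equation}
which is impossible.

For the converse, let $a$ and $b$ be the stereographic coordinates of the two points, and let $S_Y$ be
$-i(Y\cdot D+\frac12D\cdot Y)$ summed over them. Replace~\eqref{theta}, for every $n\geq1$, by
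\begin{equation}
\theta_i=\left(\frac1{z_i-a}-\frac1{z_i-b}\right)^2dz_i^2 .
\end{equation}
Expand wave functions as in~\eqref{frame}, and let $L_Y$ act on the components $\phi$ as $S_Y-i\sum_j\tilde Y^{(j)}$. As
before, all the required relations hold on smooth wave functions supported away from coincidences among $a$, $b$ and
the $z_i$.

They extend to $\V_0\otimes\Dom$ with $\V_0=C^\infty(S^2\times S^2)$ and $O_n=M_n$. Indeed, $L_Y-S_Y-L_Y^0$ is
multiplication by the variation of the phases of the $\theta_i$. Its only singular terms are difference quotients such as
$(Y^z(z_i)-Y^z(a))/(z_i-a)$, so it is bounded in each sector by a multiple of the $C^1$ norm of $Y$. Now cut off a wave
function $\Psi$ within distance $\eta$ of the coincidences. The same Lipschitz bound shows that the derivative of the cutoff
along $Y$ is bounded uniformly in $\eta$, while its support shrinks to measure zero. So $\Psi$ and $L_Y\Psi$ are both
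approximated in norm as $\eta\to0$, and relations of the form~\eqref{weak} pass to the limit.
\end{proof}

Apply the first part after conjugation by $U$, with $\V=L^2(\mu)$ and $S_Y=0$. It shows that the invariant angular momentum
of~\cite{p20} belongs to no closed super-Lorentz algebra obeying (b), even if the other charges are allowed to act on the
soft variables. That angular momentum was introduced so that every vacuum would have spin zero. We can keep this property
and accept the helicity flux as an additional generator, as in Theorem~\ref{exist}. Or we can insist on closure and accept
vacua of unbounded spin.

We end with the scope of these results and what they leave open.
\begin{itemize}
\item Finitely many species of massless matter do not remove the obstruction. Equation~\eqref{L0} makes sense for any
helicity, and the one-particle arguments use only that the helicity space is finite-dimensional and contains the graviton.
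We have not treated massive particles or non-Fock representations of the radiative variables.
\item The dual supertranslations discussed in~\cite{p20} shift an imaginary part of $C$ and leave the news unchanged. If this
mode is kept as a further tensor factor, and $U$ is built with the real part, then the charges~\eqref{dressed} commute with
it and with the dual supertranslations.
\item As in~\cite{jkp22,fht}, the modes with $l\geq2$ are defined in a fixed Bondi frame, and covariance refers to the
dressed Lorentz generators. There is thus no conflict with~\cite{jp}, where covariance under the undressed generators and
supertranslation invariance are shown to force translation invariance.
\item Our charges are observables at future null infinity. We make no claim that the non-conformal ones commute with the
S-matrix. Meromorphic superrotations are not smooth on the sphere and need a separate analysis.
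\end{itemize}

\end{document}
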